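\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\C{\mathcal C}
\def\O{\mathcal O}
\def\He{\mathrm{He}}
\def\wick#1{{:}#1{:}}

\title{The Fomin derivative of the invariant measure of a renormalized stochastic reaction--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction--diffusion equation of degree $N$ on $[0,1]^n$, $n\le3$, whose noise $(-\Delta)^{-\gamma/2}dW$ is so rough that the nonlinearity has to be Wick ordered. Let $s=\frac n2-1-\gamma$, with $(N-1)s<\min\{1,\frac n2\}$. If $(N-1)s<1-\gamma$, the invariant measure is Fomin differentiable exactly in the directions of $H^{1+\gamma}$, and its logarithmic derivatives have all moments. Otherwise it is singular with respect to each of its nontrivial translates. For the cubic equation in dimension three this extends differentiability from $\gamma>\frac12$ to $\gamma>0$, that is, up to the $\Phi^4_3$ model.
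\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 60H17, 35K57, 28C20

\section{Introduction}

Let $\O=[0,1]^n$ with $n\le3$, and let $H=L^2(\O)$. This paper deals with the invariant measure $\nu$ of the equation
\begin{equation}\label{spde}
dX(t)=[AX(t)+p(X(t))]\,dt+(-A)^{-\gamma/2}dW(t).
\end{equation}
Here $A$ is the Dirichlet Laplacian, the polynomial $p(r)=\sum_{k=0}^Nb_kr^k$ has odd degree $N\ge3$ and $b_N<0$, and $W$ is a two-sided cylindrical Wiener process on $(\Omega,\mathcal F,(\mathcal F_t),\P)$. For $\theta\in\R$ we denote by $H^\theta$ the space with norm $|x|_\theta=|(-A)^{\theta/2}x|$. The roughness of the solution is measured by
\[
s=\frac n2-1-\gamma .
\]

If $s<0$ the solution is a function. In this case, for $\gamma<1$ and decreasing $p$, Da Prato and Debussche \cite{DD15} proved the estimate
\begin{equation}\label{DD}
\Big|\int\langle D\varphi,h\rangle\,d\nu\Big|\le C\|\varphi\|_{L^q(\nu)}\,|h|_\theta
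\end{equation}
with $q=\theta=2$, and deduced that $\nu$ is Fomin differentiable along $D(A)$. In \cite{DD17} they reached every $q>1$ and every $\theta>1+\gamma$. R\"ockner and Wang \cite{RW16} treated general semilinear equations in which the derivative of the drift is bounded in the norm of the noise. Formulae for logarithmic derivatives, under range and moment assumptions on the Malliavin covariance, are given in \cite{MPM26}.

Our interest is in the range $s\ge0$, which is excluded in \cite{DD15,DD17}. There the solution is a distribution, $p$ must be renormalized, and renormalization destroys dissipativity. For $n=2$ and $\gamma=0$ one obtains the $P(\phi)_2$ measure, whose integration by parts formula is classical \cite{AR91}. For $\gamma\ne0$ no formula for $\nu$ is available, and a Gaussian density cannot be expected in general. Indeed, on the torus, Hairer, Kusuoka and Nagoji \cite{HKN24} show that the law of the solution is singular with respect to that of the linear equation when $Ns\ge1-\gamma$; see also \cite{BG21}. Moreover, Hairer \cite{FP26} has shown that the periodic $\Phi^4_3$ measure ($n=N=3$, $\gamma=0$) is singular with respect to its smooth translates. We shall determine where differentiability is lost.

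\begin{Hypothesis}\label{h1}
$\gamma<1$ and $(N-1)s<\min\{1,\frac n2\}$.
\end{Hypothesis}

\begin{Remark}\em
Hypothesis \ref{h1} is assumed throughout. It implies $\gamma>-1$ and $s<\frac12$. For $n=2,3$ its second condition describes the whole range in which Wick ordering is the only renormalization: at $(N-1)s=1$ a further divergence appears, the one responsible for the second counterterm of $\Phi^4_3$. We prove nothing outside Hypothesis \ref{h1}. The case $s<0$ is included because the proofs are the same.
\end{Remark}

We first explain what is meant by a solution. Fix $\bar\gamma\in(\max\{\gamma,\frac12\},1)$ and set, for $\alpha\in[0,1]$,
\[
B_\alpha=(-A)^{-\gamma/2}(1-\alpha A)^{-(\bar\gamma-\gamma)/2},\qquad
Z_\alpha(t)=\int_{-\infty}^te^{(t-r)A}B_\alpha\,dW(r).
\]
For $\alpha>0$ the field $Z_\alpha$ is continuous. Let $c_\alpha(\xi)=\E Z_\alpha(t,\xi)^2$, and let $\He_k(\cdot\,;c)$ be the monic Hermite polynomials of variance $c$. We put
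\[
p_\alpha(r)=\sum_{k=0}^Nb_k\He_k(r;c_\alpha(\xi))\quad\text{if }s\ge0,\qquad p_\alpha=p\quad\text{if }s<0 .
\]
The approximating problem
\begin{equation}\label{approx}
dX_\alpha=[AX_\alpha+p_\alpha(X_\alpha)]\,dt+B_\alpha\,dW,\qquad\alpha>0,
\end{equation}
is well posed in the space $C_0(\O)$ of continuous functions vanishing on $\partial\O$, since $p'_\alpha$ is bounded above by a constant $C_\alpha$; see \cite[Chapter 6]{Ce01}.

Elements of $H^\theta$ are extended to $\T=(\R/2\mathbb Z)^n$ so as to be odd in each variable. Let $\|\cdot\|_\theta$ be the norm of $\C^\theta=B^\theta_{\infty,\infty}(\T)$, and for $0<\theta\le1$ set
\[
[g]_\theta=\|g\|_{L^1}+\sup_{z\neq0}|z|^{-\theta}\|g(\cdot+z)-g\|_{L^1}.
\]
Besides the usual embedding and interpolation inequalities, we use the following facts \cite[Chapter 2]{BCD11}. If $0<\theta<\theta'$, then $\C^\theta$ is an algebra and
\begin{gather}
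\|fg\|_{-\theta}\le C\|f\|_{-\theta}\|g\|_{\theta'},\label{prod}\\
|\langle f,g\rangle|\le C\|f\|_{-\theta}\,[g]_{\theta'}\qquad(\theta'\le1).\label{dual}
\end{gather}
For $\theta\in\R$, $\delta\ge0$ and bounded $t>0$,
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_{\theta+\delta}\le Ct^{-\delta/2}\|f\|_\theta .
\end{equation}

We call $\sigma$ {\em admissible} if $\sigma>\max\{s,0\}$ and
\[
a:=(N-1)\sigma<\min\{1,n/2\}.
\]
For a random variable $\Xi$, the notation $\Xi\lesssim\epsilon$ means that $\|\Xi\|_{L^q(\Omega)}\le C_q\epsilon$ for all $q<\infty$. The constants may depend on the equation and on $\sigma$, but not on $\alpha$, on points of space or time, or on scale parameters. Omitting the index $\alpha$, we set
\[
U_k=\frac1{k!}\,p_\alpha^{(k)}(Z_\alpha),\qquad
\Psi^\tau(t)=\int_0^\tau e^{rA}U_0(t-r)\,dr,\qquad\Psi=\Psi^\infty .
\]
We extend $U_k$ to $\T$ oddly for even $k$ and evenly for odd $k$. The function $p'_\alpha(X_\alpha)$ is extended evenly.

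\begin{Lemma}\label{gauss}
For every admissible $\sigma$, $1\le k\le N$ and $\tau\in(0,1]$,
\begin{gather*}
\|U_k(t)\|_{-(N-k)\sigma}+\|\Psi(t)\|_{2-N\sigma}+\|(U_1\Psi)(t)\|_{-a}\lesssim1,\\
|\Psi^\tau(t,\xi)|\lesssim\tau^{1-N\sigma/2},\qquad\|(U_1\Psi^\tau)(t)\|_{-a}\lesssim\tau^{1-a}.
\end{gather*}
As $\alpha\to0$, each of these objects converges in the norm indicated, in every $L^q(\Omega)$, $q<\infty$.
\end{Lemma}

For $\alpha=0$ the same symbols denote the limits. If we write $X_\alpha=Z_\alpha+\Psi+w$, problem \eqref{approx} becomes
\begin{equation}\label{w}
w'=Aw+\sum_{l=0}^NF_lw^l,\qquad F_l=\sum_{k=\max\{l,1\}}^N\binom klU_k\Psi^{k-l}.
\end{equation}
We have $F_N=b_N$. Since $(N-2)\sigma<2-N\sigma$, every product in $F_l$ other than $U_1\Psi$ is covered by \eqref{prod}. Hence
\begin{equation}\label{rho}
\rho(t):=1+\sum_{l<N}\|F_l(t)\|_{-\theta_l}\lesssim1,\qquad\theta_l=(N-\max\{l,1\})\sigma,
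\end{equation}
and the $F_l$ converge in these norms as $\alpha\to0$.

\begin{Definition}
A {\em solution} of \eqref{spde} is a process $X=Z_0+\Psi+w$, where $w$ is odd, adapted, continuous on $[0,\infty)$ with values in $C^1(\T)$, and solves \eqref{w} for $\alpha=0$ in the mild sense.
\end{Definition}

\begin{Proposition}\label{inv}
{\rm(i)} Problem \eqref{approx} has a unique invariant measure $\nu_\alpha$. As $\alpha\to0$, $\nu_\alpha$ converges weakly on $H^{-1}$ to a probability measure $\nu$.

{\rm(ii)} For every $w(0)$, equation \eqref{spde} has a unique solution, and the law of $X(t)$ tends to $\nu$ in total variation as $t\to\infty$. On a suitable probability space there is a stationary solution.

{\rm(iii)} For every admissible $\sigma$ and $t\ge1$, uniformly in the initial datum,
\[
\|w(t)\|_{2-a}\lesssim1\quad(\alpha\ge0),\qquad\|p'_\alpha(X_\alpha(t))\|_{-a}\lesssim1\quad(\alpha>0).
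\]
\end{Proposition}

We call $\nu$ the invariant measure of \eqref{spde}. For $s<0$ our solutions are ordinary mild solutions, so $\nu$ is the measure studied in \cite{DD15}. Lemma \ref{gauss} and Proposition \ref{inv} follow the pattern of \cite{DD03,MW17,TW18}. We know no reference covering the present setting, and prove them in the Appendix.

We can now describe the results. If
\begin{equation}\label{cond}
(N-1)s<1-\gamma,
\end{equation}
then \eqref{DD} holds with $\theta=1+\gamma$ for every $q>1$, and $H^{1+\gamma}$ is exactly the set of directions of differentiability (Theorem \ref{main}). If \eqref{cond} fails, $\nu$ is singular with respect to every nontrivial translate, so there is no such direction (Theorem \ref{sing}). For $n\le2$, condition \eqref{cond} follows from Hypothesis \ref{h1}. For $n=3$ the two cases are, respectively,
\[
\frac{N-3}{2(N-2)}<\gamma<1\qquad\text{and}\qquad\frac{N-3}{2(N-1)}<\gamma\le\frac{N-3}{2(N-2)}.
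\]
Thus for $N=3$ the measure is differentiable for all $\gamma\in(0,1)$. For $N=5$ it is differentiable for $\gamma\in(\frac13,1)$, and in no direction for $\gamma\in(\frac14,\frac13]$.

Section 2 reduces \eqref{DD} to a control problem, as in \cite{Wa14,RW16}. The control used there cancels the term $p'(X)h$, which must therefore lie in $H^\gamma$. In Section 3 we damp this term by a feedback instead, and need only slightly more than $H^{\gamma-1}$. The gain blows up at the final time, as in the couplings of \cite{Wa13}. It also follows the size of $p'(X)$, so that polynomial moments suffice. A similar saving of one derivative underlies the time-shifted Girsanov method \cite{MS05,MRS21}. Section 4 proves the negative result. Like \cite{HKN24,FP26}, it uses Wick polynomials of the high frequencies, together with an expansion of paracontrolled type \cite{GIP15,CC18}. Section 5 contains some consequences.

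\section{An identity for derivatives along the noise}

Let $\alpha>0$, let $X_\alpha$ be a stationary solution of \eqref{approx}, and put $V=p'_\alpha(X_\alpha)$. To a progressively measurable process $u$ we associate the solution of
\begin{equation}\label{eta}
\eta'=A\eta+V\eta+B_\alpha u,\qquad\eta(0)=0 .
\end{equation}
We need Bismut's integration by parts formula in the following form.

\begin{Proposition}\label{ibp}
If $\E\int_0^T|u|^2dt<\infty$ and $\varphi\in C^1_b(H)$, then
\[
\E\langle D\varphi(X_\alpha(T)),\eta(T)\rangle=\E\Big[\varphi(X_\alpha(T))\int_0^T\langle u,dW\rangle\Big].
\]
\end{Proposition}

\begin{proof}
Since $V\le C_\alpha$ and $B_\alpha$ is bounded, both sides are continuous in $u\in L^2(\Omega\times(0,T);H)$. We may thus take $u$ bounded, with values in the span of finitely many eigenfunctions of $A$. Let $X^\epsilon$ solve \eqref{approx} with the same initial datum and with $dW+\epsilon u\,dt$ in place of $dW$. The quotient $(X^\epsilon-X_\alpha)/\epsilon$ solves \eqref{eta} with $V$ replaced by
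\[
\int_0^1p_\alpha'(X_\alpha+\theta(X^\epsilon-X_\alpha))\,d\theta\le C_\alpha.
\]
By the maximum principle it is bounded by a deterministic constant, and therefore it converges to $\eta$. By Girsanov's theorem,
\[
\E\Big[\varphi(X^\epsilon(T))\exp\Big(-\epsilon\int_0^T\langle u,dW\rangle-\frac{\epsilon^2}2\int_0^T|u|^2dt\Big)\Big]
\]
does not depend on $\epsilon$. It remains to differentiate at $\epsilon=0$.
\end{proof}

\section{The main result}

Let $\mathcal P$ be the linear span of the eigenfunctions of $A$. The first lemma steers $\eta$ to a prescribed value at time $1$.

\begin{Lemma}\label{control}
Assume \eqref{cond}. Let $h\in\mathcal P$ and $g(t)=te^{(1-t)A}h$. For every $\alpha\in(0,1]$ there is a progressively measurable $u_\alpha$ on $[0,1)$ such that, for all $T<1$ and $q<\infty$,
\begin{gather}
\E|\eta(T)-g(T)|\le C(1-T)^{1/2}|h|,\label{c1}\\
\Big\|\Big(\int_0^T|u_\alpha|^2dt\Big)^{1/2}\Big\|_{L^q(\Omega)}\le C_q|h|_{1+\gamma}+C_{q,T,h}\,\alpha^{(\bar\gamma-\gamma)/2}.\label{c2}
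\end{gather}
The constants do not depend on $\alpha$, and $C$, $C_q$ do not depend on $T$ or $h$.
\end{Lemma}

\begin{proof}
Let $\beta=\max\{\gamma,0\}$. By \eqref{cond} and Hypothesis \ref{h1} there is an admissible $\sigma$ with $\kappa:=1-a-\beta>0$. We have $[f_1f_2]_a\le C(|f_1|_a|f_2|+|f_1||f_2|_a)$. Hence \eqref{dual} and Proposition \ref{inv}(iii), used with a smaller $\sigma$, give a continuous adapted process $M\ge1$ such that $M(t)\lesssim1$ and
\begin{equation}\label{bil}
|\langle V(t)f_1,f_2\rangle|\le M(t)\big(|f_1|_a|f_2|+|f_1||f_2|_a\big).
\end{equation}

{\it Step 1. The feedback.} Write $\tau=1-t$ and $\lambda=C_0M^{2/\kappa}+2/\tau$, where $C_0$ is fixed below. Let $\zeta$ solve
\[
\zeta'=A\zeta+V(g+\zeta)-\lambda\zeta,\qquad\zeta(0)=0 .
\]
The coefficients are pathwise bounded on $[0,T]$, so $\zeta$ is a strong solution. The process $\eta=g+\zeta$ solves \eqref{eta} with
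\[
u_\alpha=B_\alpha^{-1}(g'-Ag-\lambda\zeta).
\]

{\it Step 2. An energy estimate.} Set $y=|\zeta|_\beta^2$. Then
\[
\tfrac12y'+|\zeta|_{1+\beta}^2+\lambda y=\langle V\zeta,(-A)^\beta\zeta\rangle+\langle Vg,(-A)^\beta\zeta\rangle .
\]
Since $2\beta+a=1+\beta-\kappa$, estimate \eqref{bil}, interpolation and Young's inequality give
\[
|\langle V\zeta,(-A)^\beta\zeta\rangle|\le2M|\zeta|_{1+\beta}^{2-\kappa}|\zeta|_\beta^\kappa\le\tfrac14|\zeta|^2_{1+\beta}+C_0M^{2/\kappa}y
\]
for a suitable $C_0=C_0(\kappa)$. Next let $\mathcal E^2=|\zeta|_{1+\beta}^2+y/\tau$. By interpolation, $|\zeta|_{\beta+\theta}\le\tau^{(1-\theta)/2}\mathcal E$ for $0\le\theta\le1$. Also $|g|\le|h|$ and $|g|_a\le\tau^{-a/2}|h|$. Therefore
\begin{align*}
|\langle Vg,(-A)^\beta\zeta\rangle|&\le M\big(|g|_a|\zeta|_{2\beta}+|g||\zeta|_{2\beta+a}\big)\\
&\le2M\tau^{\kappa/2}|h|\,\mathcal E\le\tfrac14\mathcal E^2+4M^2\tau^\kappa|h|^2 .
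\end{align*}
Adding these bounds we find
\[
y'+|\zeta|_{1+\beta}^2+\frac{2y}\tau\le8M^2\tau^\kappa|h|^2 .
\]
In particular $(y/\tau^2)'\le8M^2\tau^{\kappa-2}|h|^2$. We integrate both inequalities and use Minkowski's inequality, obtaining
\begin{equation}\label{y}
y(t)\lesssim(1-t)^{1+\kappa}|h|^2,\qquad\int_0^1|\zeta|^2_{1+\beta}\,dt\lesssim|h|^2 .
\end{equation}
This proves \eqref{c1}.

{\it Step 3. The cost.} We have $|B_\alpha^{-1}x|\le|x|_\gamma+\alpha^{(\bar\gamma-\gamma)/2}|x|_{\bar\gamma}$. By the spectral theorem,
\[
\int_0^1|g'-Ag|_\gamma^2\,dt=\int_0^1|(1-2tA)e^{(1-t)A}h|_\gamma^2\,dt\le C|h|^2_{1+\gamma}.
\]
Since $\lambda(t)\lesssim(1-t)^{-1}$, it follows from \eqref{y} that
\[
\int_0^1\lambda^2|\zeta|_\gamma^2\,dt\lesssim|h|^2\int_0^1(1-t)^{\kappa-1}dt=|h|^2/\kappa .
\]
Finally, $g'-Ag$ is bounded in $H^{\bar\gamma}$, and
$\lambda^2|\zeta|^2_{\bar\gamma}\le|\zeta|_1^2+\lambda^{2/(1-\bar\gamma)}|\zeta|^2$.
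By \eqref{y}, the moments of the integral of the last expression over $[0,T]$ are bounded uniformly in $\alpha$. This gives \eqref{c2}.
\end{proof}

The second lemma restricts the possible directions. We denote by $\nu^h$ the image of $\nu$ under $x\mapsto x+h$.

\begin{Lemma}\label{lin}
Let $0\le\theta\le1+\gamma$ and $\theta<2-(N-1)\max\{s,0\}$. Then
\begin{equation}\label{cov}
\int\langle x,f\rangle^2\,\nu(dx)\le C|f|^2_{-\theta},\qquad f\in\mathcal P,
\end{equation}
and $\nu^h\perp\nu$ for every $h\in H^{-1}\setminus H^\theta$.
\end{Lemma}

\begin{proof}
It is enough to prove \eqref{cov} for $\nu_\alpha$, uniformly in $\alpha$. Choose an admissible $\sigma$ with $\theta+a<2$, and decompose $X_\alpha(1)=Z_\alpha+\Psi+w$. We have $\E\langle Z_\alpha,f\rangle^2\le|f|^2_{-1-\gamma}$, and $|w|_\theta\le C\|w\|_{2-a}\lesssim1$. By the covariance bound \eqref{G} of the Appendix,
\[
|\E[U_0(r,z)U_0(r',z')]|\le C(1+|r-r'|^{-a})|z-z'|^{-2\sigma}.
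\]
The kernel $|z-z'|^{-2\sigma}$ defines a bounded operator on $H$. Since $|e^{rA}f|\le Cr^{-\theta/2}e^{-r}|f|_{-\theta}$, we get
\[
\E\langle\Psi,f\rangle^2\le C|f|^2_{-\theta}\int_0^\infty\!\!\int_0^\infty(1+|r-r'|^{-a})(rr')^{-\theta/2}e^{-r-r'}dr\,dr' .
\]
The integral is finite because $a<1$ and $\theta+a<2$. This proves \eqref{cov}.

If $h\notin H^\theta$, there are $f_j\in\mathcal P$ with $\langle h,f_j\rangle=1$ and $|f_j|_{-\theta}\le2^{-j}$. Then $\langle x,f_j\rangle$ tends to $0$ for $\nu$-a.e.\ $x$, and to $1$ for $\nu^h$-a.e.\ $x$.
\end{proof}

\begin{Theorem}\label{main}
Assume Hypothesis \ref{h1} and $(N-1)s<1-\gamma$. For every $q\in(1,\infty)$ there is $C_q$ such that
\begin{equation}\label{est}
\Big|\int\langle D\varphi(x),h\rangle\,\nu(dx)\Big|\le C_q\|\varphi\|_{L^q(\nu)}\,|h|_{1+\gamma}
\end{equation}
for all $\varphi\in C^1_b(H^{-1})$ and $h\in H^{1+\gamma}$. If $h\in H^{-1}\setminus H^{1+\gamma}$, then $\nu^h\perp\nu$.
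\end{Theorem}

\begin{proof}
By density we may take $h\in\mathcal P$. Let $u_\alpha$ be given by Lemma \ref{control}, and let $T<1$. Since $X_\alpha(T)$ has law $\nu_\alpha$, Proposition \ref{ibp} yields
\begin{align*}
\int\langle D\varphi,h\rangle\,d\nu_\alpha={}&\E\langle D\varphi(X_\alpha(T)),h-\eta(T)\rangle\\
&+\E\Big[\varphi(X_\alpha(T))\int_0^T\langle u_\alpha,dW\rangle\Big].
\end{align*}
We estimate the first term by \eqref{c1}. For the second we use the inequalities of H\"older and Burkholder, and \eqref{c2} with the exponent conjugate to $q$. Letting $\alpha\to0$ gives
\begin{align*}
\Big|\int\langle D\varphi,h\rangle\,d\nu\Big|\le{}&\sup_x|D\varphi(x)|\,\big(|h-g(T)|+C(1-T)^{1/2}|h|\big)\\
&+C_q\|\varphi\|_{L^q(\nu)}|h|_{1+\gamma}.
\end{align*}
Now let $T\to1$. The last assertion is Lemma \ref{lin} with $\theta=1+\gamma$.
\end{proof}

For $s<0$ the measure $\nu$ is carried by $H$. Composing $\varphi$ with spectral projections then extends \eqref{est} to all $\varphi\in C^1_b(H)$.

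\section{Singularity of the translates beyond the threshold}

In this section $(N-1)s\ge1-\gamma$. Together with Hypothesis \ref{h1}, this forces $n=3$, $s>0$, $\gamma>0$, $2Ns<3$ and
\begin{equation}\label{omega}
\omega:=2-(N-2)s\le\tfrac32 .
\end{equation}
We shall recover a sample of $\nu$ from its high frequencies. At frequency $L$ a suitable statistic has Gaussian-field fluctuations of size $L^{-3/2}$, while the nonlinearity biases it by $L^{-\omega}$ times an affine function of the sample.

Let $X=Z+Y$, with $Z=Z_0$ and $Y=\Psi+w$, be the solution for which $w(0)=0$. We fix $t\ge2$ and omit it from the notation. Fix also a nonzero $\chi\in C_c^\infty((1,4))$ with $\chi\ge0$. For $L=2^j$ let $k_r$ be the convolution kernel of $\chi(-\Delta/L^2)e^{r\Delta}$ on $\T$, and set
\[
x_L=L^{-s}\chi(-\Delta/L^2)x,\qquad J_Lf=L^{-s}\int_0^\infty k_r*f(t-r)\,dr .
\]
Thus $\Psi_L=J_LU_0$. We write $d_L(\xi)=\E Z_L(\xi)^2$ and $\wick{Z_L^i}=\He_i(Z_L;d_L)$.

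Let $K(r,\cdot)$ and $R(r,\cdot)$ be the functions on $\R^3$ with Fourier transforms
\[
\widehat K(r,\vartheta)=\chi(|\vartheta|^2)e^{-r|\vartheta|^2},\qquad
\widehat R(r,\vartheta)=\tfrac12|\vartheta|^{-2-2\gamma}\widehat K(r,\vartheta).
\]
On odd, or on even, functions, convolution with $k_r$ has a kernel $K_L(r,\xi,z)$ on $\O\times\O$. Let also $R_L(r,\xi,z)=\E[Z_L(t,\xi)Z(t-r,z)]$. By the method of images,
\begin{equation}\label{images}
\begin{split}
K_L(r,\xi,z)&=L^3\sum_{z^*}\pm K(L^2r,L(\xi-z^*)),\\
R_L(r,\xi,z)&=L^s\sum_{z^*}\pm R(L^2r,L(\xi-z^*)).
\end{split}
\end{equation}
Here $z^*$ runs over the images of $z$ under the group generated by the reflections in the faces of $\O$, and $z^*=z$ carries the sign $+$. The covariance of $Z_L$ has the same form, without a prefactor. Since $|\xi-z^*|\ge|\xi-z|$, for every $m$ we have
\begin{equation}\label{decay}
\begin{split}
L^{-3}|K_L|+L^{-s}|R_L|&\le C_me^{-L^2r/2}(1+L|\xi-z|)^{-m},\\
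|\E[Z_L(\xi)Z_L(z)]|&\le C_m(1+L|\xi-z|)^{-m}.
\end{split}
\end{equation}
Schur's test then gives
\begin{equation}\label{fluct}
\E\langle\wick{Z_L^i},f\rangle^2\le CL^{-3}|f|^2,\qquad1\le i\le N,\quad f\in H.
\end{equation}
We shall also use that the covariance of $Z$ at points $z,z'$ is at most $C|z-z'|^{-2s}$, at any pair of times; see \eqref{G}. Finally, set
\[
c_*=\int_0^\infty\!\!\int_{\R^3}K(r,z)R(r,z)^{N-1}dz\,dr .
\]
The inner integral is a positive multiple of $\widehat K*\widehat R*\dots*\widehat R$ at the origin. The factors are nonnegative, and the $N$ vertices of a regular polygon centered at the origin add up to zero. Hence $c_*>0$.

Below, $\psi$ is a smooth function with compact support in the interior of $\O$.

\begin{Lemma}\label{ope}
For $k=0,1$, as $L\to\infty$,
\[
L^\omega\langle\wick{Z_L^{N-1}}\,J_LU_k,\psi\rangle\to c_*\langle p^{(N-1+k)}(Z),\psi\rangle\quad\text{in }L^2(\Omega).
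\]
Moreover, $L^\omega\,\wick{Z_L^{N-1}}\,J_LU_1$ is bounded in $L^2(\Omega;H)$.
\end{Lemma}

\begin{proof}
The Wick calculations that follow are justified by taking $\alpha>0$ in $U_k$ and letting $\alpha\to0$. The product formula \cite[Chapter 3]{Ja97} expresses $\wick{Z_L(\xi)^{N-1}}\,U_k(t-r,z)$ as
\[
\sum_{i=0}^{N-1}\binom{N-1}iR_L(r,\xi,z)^i\;\wick{Z_L(\xi)^{N-1-i}\,p^{(k+i)}(Z(t-r,z))}.
\]
This has to be multiplied by $L^{\omega-s}\psi(\xi)K_L(r,\xi,z)$ and integrated.

Consider a term with $i<N-1$. Its second moment is a finite sum of integrals, over $(\xi,r,z)$ and $(\xi',r',z')$, of $K_L(r,\xi,z)K_L(r',\xi',z')$ times products of covariances. At least one covariance joins $Z_L(\xi)$ to $Z_L(\xi')$ or to $Z(t-r',z')$. Together with the decay of $K_L(r',\xi',z')$, it supplies a factor $(1+L|\xi-\xi'|)^{-4}$, whose integral is $O(L^{-3})$. If $f\le N$ covariances join $z$ to $z'$, there are at most $2(N-f)$ factors $R_L$, each $O(L^s)$. Since $2fs<3$, the integral of $|z-z'|^{-2fs}$ against the bounds \eqref{decay} for the two kernels $K_L$ is $O(L^{2fs-4})$. So the second moment is at most
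\[
CL^{2\omega-2s}L^{2Ns-4}L^{-3}=CL^{2s-3},
\]
which tends to $0$.

After a change of the time variable, the term $i=N-1$ equals
\[
\int_0^\infty\big\langle p^{(N-1+k)}(Z(t-r/L^2)),\psi_{L,r}\big\rangle\,dr,
\]
where $\psi_{L,r}(z)=L^{-(N-1)s}\int_\O\psi(\xi)(K_LR_L^{N-1})(r/L^2,\xi,z)\,d\xi$. By \eqref{decay}, $\|\psi_{L,r}\|_{L^\infty}\le Ce^{-r/2}$. The images $z^*\ne z$ stay at a positive distance from the support of $\psi$. Hence \eqref{images} shows that
\[
\psi_{L,r}\to\psi\int_{\R^3}K(r,z)R(r,z)^{N-1}dz\quad\text{in }H.
\]
The polynomial $p^{(N-1+k)}$ has degree at most one, the covariance of $Z$ is bounded on $H$, and $t\mapsto\langle Z(t),\psi\rangle$ is continuous in $L^2(\Omega)$. The first assertion follows.

For the second, \eqref{decay} gives
\[
\E|J_LU_1(\xi)|^2\le CL^{-2s}L^{2(N-1)s-4}=CL^{-2\omega}.
\]
It remains to use H\"older's inequality and the equivalence of moments in a finite sum of Wiener chaoses \cite[Chapter 5]{Ja97}.
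\end{proof}

\begin{Lemma}\label{para}
There is $\epsilon>0$ such that $|w_L(\xi)-Y(\xi)J_LU_1(\xi)|\lesssim L^{-\omega-\epsilon}$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be admissible. By \eqref{w},
\[
w(t)=e^Aw(t-1)+\int_0^1e^{rA}\Big(U_1Y+\sum_{k\ge2}U_kY^k\Big)(t-r)\,dr .
\]
Since $k_r$ is localized at frequency $L$,
\begin{equation}\label{bern}
\|k_r*f\|_{L^\infty}\le Ce^{-L^2r/2}L^\theta\|f\|_{-\theta}.
\end{equation}
Thus $e^Aw(t-1)$, and the part $r>1$ of $J_LU_1$, give exponentially small contributions. The terms with $k\ge2$ lie in $\C^{-(N-2)\sigma}$, and contribute $\lesssim L^{-s-2+(N-2)\sigma}$ to $w_L$.

To treat $U_1Y$, we first note that
\begin{equation}\label{time}
|Y(t,\xi)-Y(t-r,\xi)|\lesssim r^{1/4},\qquad0<r\le1.
\end{equation}
Indeed, this difference is the sum of $(e^{rA}-1)Y(t-r)$, of $\Psi^r(t)$, and of the Duhamel integral of \eqref{w} over $[t-r,t]$. These are estimated by Lemma \ref{gauss}, Proposition \ref{inv}(iii) and \eqref{heat}, because $2-N\sigma>\frac12$ and $a<1$.

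Let $\tau=1/L$, and at time $t-r$ write
\[
Y=\Psi^\tau+\phi,\qquad\phi=e^{\tau A}\Psi(t-r-\tau)+w(t-r).
\]
Then $\|\nabla\phi\|_{L^\infty}\lesssim L^{1/2}$. With $U_1$ and the products taken at time $t-r$,
\begin{multline*}
k_r*(U_1Y)(\xi)-Y(t,\xi)\,k_r*U_1(\xi)\\
=k_r*(U_1\Psi^\tau)(\xi)+\langle U_1,g\rangle+(\phi(\xi)-Y(t,\xi))\,k_r*U_1(\xi),
\end{multline*}
where $g=k_r(\xi-\cdot)(\phi-\phi(\xi))$ and the pairing is on $\T$. We have
\[
L\|g\|_{L^1}+\|\nabla g\|_{L^1}\le Ce^{-L^2r/2}\|\nabla\phi\|_{L^\infty},
\]
so that $[g]_a\lesssim e^{-L^2r/2}L^{a-1/2}$. We estimate the middle term by \eqref{dual}, using Lemma \ref{gauss} with a smaller $\sigma$. The other two are estimated by \eqref{bern}, \eqref{time} and Lemma \ref{gauss}. The sum of the three is
\[
\lesssim e^{-L^2r/2}L^a\big(\tau^{1-a}+L^{-1/2}+\tau^{1/4}+r^{1/4}\big).
\]
Integrating in $r$, we conclude that
\[
|w_L(\xi)-Y(\xi)J_LU_1(\xi)|\lesssim L^{a-s-2}\big(L^{-\sigma}+L^{a-1}+L^{-1/4}\big).
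\]
As $\sigma\downarrow s$, the exponent $a-s-2$ tends to $-\omega$, while the three exponents in the bracket have negative limits.
\end{proof}

\begin{Theorem}\label{sing}
Assume Hypothesis \ref{h1} and $(N-1)s\ge1-\gamma$. Then $\nu^h\perp\nu$ for every $h\in H^{-1}\setminus\{0\}$.
\end{Theorem}

\begin{proof}
Lemma \ref{lin} applies with $\theta=1$. Moreover, $\nu$ is carried by the linear space $\C^{-\sigma}$ for every admissible $\sigma$, because the laws of $X(t)$ are. So it is enough to consider $h$ belonging to $H^1$ and to all these spaces. For the moment we allow $h=0$. Define
\[
T_L(x)=\langle\He_N(x_L;d_L),\psi\rangle,\qquad\Lambda(x)=Nc_*\langle p^{(N-1)}(x),\psi\rangle .
\]

{\it Step 1.} We claim that
\begin{equation}\label{bias}
L^\omega[T_L(X+h)-T_L(Z)]\to\Lambda(X)\quad\text{in }L^1(\Omega).
\end{equation}
By the binomial formula for Hermite polynomials,
\[
T_L(X+h)-T_L(Z)=\sum_{i=1}^N\binom Ni\big\langle\wick{Z_L^{N-i}}\,(Y_L+h_L)^i,\psi\big\rangle .
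\]
We have $\|Y_L\|_{L^\infty}\lesssim L^{N\sigma-s-2}$, $|h_L|\le CL^{-1-s}$ and $\|h_L\|_{L^\infty}\le CL^{\sigma-s}$. Taking $\sigma$ close to $s$, we see that the terms with $i\ge2$ are $O(L^{-2})$ in $L^1(\Omega)$. By \eqref{fluct}, so is $\langle\wick{Z_L^{N-1}}\,h_L,\psi\rangle$. All these are negligible by \eqref{omega}.

By Lemma \ref{para}, in the remaining term $Y_L$ may be replaced by $J_LU_0+YJ_LU_1$. The first summand is covered by Lemma \ref{ope}. For the second, set
\[
Q_L=\psi\,\big(L^\omega\,\wick{Z_L^{N-1}}\,J_LU_1-c_*N!\,b_N\big).
\]
By Lemma \ref{ope}, $Q_L$ is bounded in $L^2(\Omega;H)$, and $\langle Q_L,f\rangle\to0$ in $L^2(\Omega)$ for every $f\in\mathcal P$. Approximating $Y$ in $L^2(\Omega;H)$ by its spectral projections, we get $\E|\langle Q_L,Y\rangle|\to0$. Since $p^{(N-1)}(Z)+N!\,b_NY=p^{(N-1)}(X)$, the claim follows.

{\it Step 2.} Let $S_J=J^{-1}\sum_{j=1}^J2^{j\omega}T_{2^j}$. The variables $2^{j\omega}T_{2^j}(Z)$ are centered. They are independent, since they involve disjoint sets of Fourier coefficients of $Z$. By \eqref{fluct} and \eqref{omega} their variances are bounded, also when $\omega=\frac32$. Hence $S_J(Z)\to0$ in $L^2(\Omega)$, and \eqref{bias} gives $S_J(X+h)\to\Lambda(X)$ in probability.

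This holds for every $t\ge2$, and the law of $X(t)$ tends to $\nu$ in total variation. Therefore both $S_J(x)$ and $S_J(x+h)$ converge to $\Lambda(x)$ in $\nu$-probability, and $\nu$-a.e.\ along a subsequence. Let $E$ be the set of those $x$ for which $S_J(x)\to\Lambda(x)$ along this subsequence. Then $\nu(E)=1$. If $h\ne0$, choose $\psi$ with $\langle h,\psi\rangle\neq0$. Then
\[
\Lambda(x+h)-\Lambda(x)=Nc_*N!\,b_N\langle h,\psi\rangle\ne0,
\]
so $x+h\notin E$ for $\nu$-a.e.\ $x$. Thus $\nu^h(E)=0$.
\end{proof}

\section{Some consequences of Theorems \ref{main} and \ref{sing}}

Recall that $\nu$ is Fomin differentiable along $h$ if $t\mapsto\nu(E+th)$ is differentiable for every Borel set $E$. This is equivalent to the existence of $v^h\in L^1(\nu)$ with
\begin{equation}\label{fomin}
\int\langle D\varphi,h\rangle\,d\nu=\int\varphi\,v^h\,d\nu,\qquad\varphi\in C^1_b(H^{-1}),
\end{equation}
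and it implies that $\nu^{th}\to\nu$ in total variation as $t\to0$; see \cite[Chapter 3]{Bo10}.

\begin{Proposition}
The set of directions along which $\nu$ is Fomin differentiable is $H^{1+\gamma}$ if \eqref{cond} holds, and $\{0\}$ otherwise. In the first case there is $c>0$ such that
\[
c\,|h|_{1+\gamma}\le\|v^h\|_{L^q(\nu)}\le C_q|h|_{1+\gamma},\qquad2\le q<\infty .
\]
\end{Proposition}

\begin{proof}
Under \eqref{cond}, the existence of $v^h$ and the upper bound follow from \eqref{est} by duality. By truncation, \eqref{fomin} extends to $\varphi=\langle\cdot,f\rangle$ with $f\in\mathcal P$. Then \eqref{cov} gives $|\langle f,h\rangle|\le C|f|_{-1-\gamma}\|v^h\|_{L^2(\nu)}$, which is the lower bound. In all the remaining cases, Theorems \ref{main} and \ref{sing} give $\nu^{th}\perp\nu$ for every $t\ne0$.
\end{proof}

\subsection{The Sobolev space}

\begin{Proposition}
Assume \eqref{cond} and let $1<q<\infty$. The operator $(-A)^{-(1+\gamma)/2}D$, defined on $C^1_b(H^{-1})$, is closable from $L^q(\nu)$ to $L^q(\nu;H)$.
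\end{Proposition}

\begin{proof}
We argue as in \cite{DD15}. Suppose that $\varphi_j\to0$ in $L^q(\nu)$ and that $(-A)^{-(1+\gamma)/2}D\varphi_j\to F$ in $L^q(\nu;H)$. Take $\varphi\in C^1_b(H^{-1})$ and $z\in H$, and apply \eqref{est} to $\varphi\varphi_j$ with $h=(-A)^{-(1+\gamma)/2}z$. In the limit we get $\int\varphi\,\langle F,z\rangle\,d\nu=0$. Hence $F=0$.
\end{proof}

The domain of the closure is a Sobolev space $W^{1,q}(\nu)$, built on the same gradient as the Malliavin calculus of the linear equation. Formula \eqref{fomin} extends to it by continuity.

\appendix
\section{Convergence of $\nu_\alpha$ to $\nu$}

\subsection{Proof of Lemma \ref{gauss}}

{\it Step 1. The covariance.} Let $G(t,\xi,\xi')=\E[Z_\alpha(t,\xi)Z_{\alpha'}(0,\xi')]$ for $\xi,\xi'\in\O$, and write $d=|\xi-\xi'|$. This is the kernel of $\frac12(-A)^{-1}B_\alpha B_{\alpha'}e^{|t|A}$. The Dirichlet heat kernel satisfies
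\[
0\le\Gamma_r(\xi,\xi')\le Cr^{-n/2}e^{-cr-cd^2/r}\le C(r+d^2)^{-1-\gamma-\sigma}
\]
whenever $\sigma\ge s$. Now $(-A)^{-1-\gamma}$ is a positive multiple of $\int_0^\infty r^\gamma e^{rA}dr$, and the negative powers of $1-\alpha A$ are averages of the operators $e^{rA}$. It follows that
\begin{equation}\label{G}
0\le G(t,\xi,\xi')\le C(|t|+d^2)^{-\sigma}\qquad\text{if }\sigma\ge s,\ \sigma>0,
\end{equation}
and that $G$ converges as $\alpha,\alpha'\to0$ wherever $|t|+d>0$. For admissible $\sigma$ we have $2\sigma<n$, and hence
\begin{equation}\label{avg}
\int_\O\Gamma_r(\xi,z)|z-\xi'|^{-2\sigma}dz\le C(r+d^2)^{-\sigma}.
\end{equation}

Each $U_k$ is a combination of Wick powers of $Z_\alpha$ of order at most $N-k$, with bounded and convergent coefficients. This is also true for $s<0$, since $c_\alpha$ is then bounded and convergent.

We use the following standard criterion. Let $f$ be a field in a fixed finite sum of Wiener chaoses, with $|\E f(\xi)f(\xi')|\le\delta^2d^{-2\theta}$ on $\O\times\O$ and $0\le2\theta<n$. Then the Littlewood--Paley blocks of its odd or even extension satisfy $\E|\Delta_jf(\xi)|^2\le C\delta^24^{j\theta}$. By equivalence of moments and Besov embedding, $\|f\|_{-\theta-\epsilon}\lesssim\delta$ for every $\epsilon>0$. The loss of $\epsilon$ is absorbed by working with a smaller admissible $\sigma$. This proves the bound on $U_k$.

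{\it Step 2. The field $\Psi$.} In $\E\Psi^\tau(t,\xi)^2$ we bound one covariance by means of \eqref{avg}, and the others by $C|r-r'|^{-\sigma}$. This gives
\[
\E\Psi^\tau(t,\xi)^2\le C\int_0^\tau\!\!\int_0^\tau r^{-\sigma}|r-r'|^{-a}dr\,dr'=C\tau^{2-N\sigma}.
\]
We have $\Psi(t)=\sum_{m\ge0}e^{m\tau A}\Psi^\tau(t-m\tau)$. For $\tau=4^{-j}$, $j\ge0$, the kernel of $\Delta_je^{m\tau\Delta}$ has $L^1$ norm at most $Ce^{-cm}$, while the lowest block vanishes on odd functions. Hence $|\Delta_j\Psi(t,\xi)|\lesssim2^{-j(2-N\sigma)}$, and the bound on $\Psi$ follows as in Step 1.

{\it Step 3. The product.} We show that
\begin{equation}\label{graph}
|\E[(U_1\Psi^\tau)(0,\xi)\,(U_1\Psi^\tau)(0,\xi')]|\le C\tau^{2-2a}d^{-2a}.
\end{equation}
By Wick's formula, the expectation is a finite sum over multigraphs without loops on the vertices $(0,\xi)$, $(0,\xi')$, $(-r,z)$, $(-r',z')$. The first two vertices have degree at most $N-1$, and the last two at most $N$. Each edge carries a factor $G$, and the product is integrated against $\Gamma_r(\xi,z)\Gamma_{r'}(\xi',z')$ with $r,r'\in(0,\tau)$.

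Let $i$ be the number of edges $\xi\xi'$ and $f$ the number of edges $zz'$. Let $e$ and $e'$ be the numbers of edges joining $z$ and $z'$, respectively, to $\{\xi,\xi'\}$. Then
\[
2i+e+e'\le2N-2,\qquad e+f\le N,\qquad e'+f\le N.
\]
By \eqref{G} the graph is bounded by
\[
Cd^{-2i\sigma}\int_0^\tau\!\!\int_0^\tau r^{-e\sigma}(r')^{-e'\sigma}|r-r'|^{-f\sigma}dr\,dr'.
\]
This is at most $C\tau^{2-2a}d^{-2a}$ provided that
\begin{equation}\label{good}
i,e,e',f\le N-1\qquad\text{and}\qquad e+e'+f\le2N-2 .
\end{equation}
Up to symmetry, \eqref{good} fails in three cases only. In each of them we first integrate one edge by means of \eqref{avg}.
\begin{itemize}
\item $e=N$. Then $f=0$ and $i,e'\le N-2$, and there is an edge $z\xi'$. It contributes $Cd^{-2\sigma}$, so $(i,e)$ is replaced by $(i+1,N-1)$.
\item $f=1$ and $e=e'=N-1$. Then $i=0$. The edge $zz'$ contributes $Cd^{-2\sigma}$, so $(i,f)$ is replaced by $(1,0)$.
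\item $f=N$. Then $e=e'=0$. One edge $zz'$ contributes $Cr^{-\sigma}$, so $(e,f)$ is replaced by $(1,N-1)$.
\end{itemize}
The new exponents satisfy \eqref{good}. This proves \eqref{graph}, and with it the bound on $U_1\Psi^\tau$. Since $\Psi(t)=\Psi^1(t)+e^A\Psi(t-1)$, the bound on $U_1\Psi$ follows from \eqref{prod}.

Finally, the same graphs compute the mixed second moments for two parameters $\alpha,\alpha'$, and the majorants above do not depend on these parameters. By dominated convergence, $\Psi^\tau(t,\xi)$ and all the Littlewood--Paley blocks considered are Cauchy in $L^2(\Omega)$ as $\alpha\to0$. Together with the uniform bounds for a smaller $\sigma$, this gives the asserted convergence.\qed

\subsection{An a priori estimate}

\begin{Lemma}\label{apriori}
Let $\sigma$ be admissible and $1<\mu<2-a$. There are $C$ and $m$, independent of $\alpha\in(0,1]$, such that every solution of \eqref{w} with $w(0)\in C_0(\O)$ satisfies
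\[
\sup_{[1,2]}\|w\|_\mu\le C\|\rho\|_{L^m(0,2)}^m,\qquad
\sup_{[0,2]}\|w\|_\mu\le C\big(\|\rho\|_{L^m(0,2)}+\|w(0)\|_\mu\big)^m .
\]
\end{Lemma}

\begin{proof}
For $\alpha>0$ the nonlinearity in \eqref{w} is pathwise bounded on $[0,2]$. This justifies the calculations below and shows that the suprema involved are finite. The exponent $m$ may increase from line to line.

{\it Step 1.} Let $\ell$ be a large even integer and $\tilde w=|w|^{\ell/2-1}w$. With integrals over $\T$,
\[
\frac1\ell\frac d{dt}\int w^\ell+c\int|\nabla\tilde w|^2+|b_N|\int w^{\ell+N-1}=\sum_{l<N}\langle F_l,w^{\ell-1+l}\rangle .
\]
Fix $l$, put $j=\ell-1+l$, and choose $\theta$ with
\[
\theta_l<\theta<\frac{N-\max\{l,1\}}{N-1}.
\]
For any two points $\xi,\xi'$ we have the elementary inequality
\[
|w^j(\xi)-w^j(\xi')|\le C|\tilde w(\xi)-\tilde w(\xi')|^\theta(|w(\xi)|+|w(\xi')|)^{j-\theta\ell/2}.
\]
H\"older's inequality then gives
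\[
[w^j]_\theta\le\int|w|^j+C\Big(\int|\nabla\tilde w|^2\Big)^{\theta/2}\Big(\int|w|^{\ell+\frac{2(l-1)}{2-\theta}}\Big)^{1-\theta/2}.
\]
By the choice of $\theta$, both powers of $|w|$ are smaller than $\ell+N-1$. So \eqref{dual} and Young's inequality show that $y=\int w^\ell$ satisfies $y'+cy^{1+(N-1)/\ell}\le C\rho^m$. Consequently
\begin{equation}\label{Ll}
y(t)\le\min\{y(0),Ct^{-\ell/(N-1)}\}+C\int_0^t\rho^m\,dr .
\end{equation}

{\it Step 2.} By \eqref{prod} and interpolation between $L^\ell\subset\C^{-n/\ell}$ and $\C^\mu$,
\begin{align*}
\Big\|\sum_lF_lw^l\Big\|_{-a}&\le C\rho\,(1+\|w\|_{L^\infty})^{N-1}(1+\|w\|_{C^1})\\
&\le C\rho\,(1+\|w\|_{L^\ell})^N(1+\|w\|_\mu)^\vartheta,\qquad\vartheta=\frac{1+Nn/\ell}{\mu+n/\ell}.
\end{align*}
Take $\ell$ so large that $\vartheta<1$ and $\delta:=(\mu+n/\ell)/2<1$. With $t_0=\frac12$, set
\[
S=\sup_{t_0<t\le2}(t-t_0)^\delta\|w(t)\|_\mu,\qquad Q=1+\sup_{[t_0,2]}\|w\|_{L^\ell}.
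\]
Since $(a+\mu)/2<1$, Duhamel's formula, \eqref{heat} and H\"older's inequality yield
\[
S\le CQ+CQ^N\|\rho\|_{L^m(0,2)}(1+S)^\vartheta .
\]
As $\vartheta<1$, this and \eqref{Ll} give the first bound. For the second, take $t_0=0$ and $\delta=0$; the term $CQ$ is then replaced by $C\|w(0)\|_\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{inv}}

We have $p'_\alpha(X_\alpha)=\sum_{l\ge1}lF_lw^{l-1}$, and so
\begin{equation}\label{V}
\|p'_\alpha(X_\alpha)\|_{-a}\le C\rho\,(1+\|w\|_\mu)^{N-1}.
\end{equation}
For $\alpha>0$, assertion (iii) follows from \eqref{rho}, \eqref{V} and Lemma \ref{apriori}, applied on $[t-1,t+1]$ with a smaller $\sigma$.

{\it Step 1. A uniform Doeblin condition.} Let $P_t^\alpha(x,\cdot)$ be the transition probabilities of \eqref{approx}, and let $x_0,x_1\in C_0(\O)$. For $\theta\in[0,1]$ let $X^\theta$ be the solution on $[1,2]$ starting from
\[
(1-\theta)X_\alpha(1,x_0)+\theta X_\alpha(1,x_1).
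\]
Its derivative $\eta^\theta=\partial_\theta X^\theta$ solves $\eta'=A\eta+p'_\alpha(X^\theta)\eta$. The adapted process $t\mapsto X^{t-1}(t)$ joins $X_\alpha(1,x_0)$ to $X_\alpha(2,x_1)$. It solves \eqref{approx} with $dW$ replaced by $dW+u\,dt$, where $u(t)=B_\alpha^{-1}\eta^{t-1}(t)$.

By \eqref{rho} there is $\rho_0$, independent of $\alpha$, such that $\|\rho\|_{L^m(0,3)}\le\rho_0$ with probability at least $\frac12$. On this event, Lemma \ref{apriori} bounds $\eta^\theta(1)$ and the remainders $w$ of all the $X^\theta$ in $\C^\mu$. By \eqref{V}, \eqref{prod}, \eqref{heat} and Gronwall's lemma, $\|\eta^\theta(t)\|_\mu$ is then bounded on $[1,2]$. Since $|B_\alpha^{-1}x|\le C\|x\|_\mu$, on this event we have $\int_1^2|u|^2dt<K_0$, with $K_0$ independent of $\alpha,x_0,x_1$.

Switch the control off when $\int_1^t|u|^2dr$ reaches $K_0$. Let $\tilde X$ be the resulting solution starting from $x_0$ at time $0$, and let $\mathcal D$ be its Girsanov density. Then $\E\mathcal D^{-1}\le e^{K_0}$, and $\tilde X(2)$ has law $P_2^\alpha(x_0,\cdot)$ under $\mathcal D\,d\P$. Moreover, $\P(\tilde X(2)=X_\alpha(2,x_1))\ge\frac12$. The Cauchy--Schwarz inequality gives, for every Borel set $E$,
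\[
P_2^\alpha(x_1,E)\le\tfrac12+\big(e^{K_0}P_2^\alpha(x_0,E)\big)^{1/2}.
\]
According to whether or not $P_2^\alpha(x_0,E)\le e^{-K_0}/16$, we find in both cases that
\[
P_2^\alpha(x_1,E)-P_2^\alpha(x_0,E)\le1-e^{-K_0}/16 .
\]
Thus $P_2^\alpha$ is a strict contraction in total variation. Hence $\nu_\alpha$ exists and is unique, and
\begin{equation}\label{mix}
\sup_{x}\|P_t^\alpha(x,\cdot)-\nu_\alpha\|_{TV}\le Ce^{-ct},
\end{equation}
with $C$ and $c>0$ independent of $\alpha$.

{\it Step 2. The limit.} The map $w\mapsto\sum_lF_lw^l$ is locally Lipschitz from $C^1$ to $\C^{-a}$, with constant proportional to $\rho$. By \eqref{heat} and the contraction principle, \eqref{w} is locally well posed in $C^1$, also for $\alpha=0$. The solution depends continuously on $F_l\in L^m(0,T;\C^{-a})$, and at positive times it does so in $\C^\mu$. Along a subsequence of any sequence $\alpha\to0$, the $F_l$ converge almost surely in these spaces. So Lemma \ref{apriori} rules out explosion for $\alpha=0$ and gives (iii) in this case too.

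It also follows that, for solutions with the same $w(0)$, we have $X_\alpha(t)\to X(t)$ in probability in $H^{-1}$. Since $X_\alpha(0)$ is $\mathcal F_0$-measurable, \eqref{mix} gives, for $\varphi\in C_b(H^{-1})$,
\[
\limsup_{\alpha\to0}\Big|\E\varphi(X(t))-\int\varphi\,d\nu_\alpha\Big|\le Ce^{-ct}\sup|\varphi| .
\]
Therefore the laws of $X(t)$ form a Cauchy family in total variation, and their limit $\nu$ is the weak limit of $\nu_\alpha$.

Finally, take $X_\alpha$ stationary on the whole time axis. By Lemma \ref{apriori} and \eqref{w}, the laws of the remainders $w$ are tight in $C([0,\infty);C^1)$. Any limit in law of $(W,w)$ yields a stationary solution of \eqref{spde}.\qed

\end{document}
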